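\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hA}{\hat{A}}
\newcommand{\hR}{\hat{R}}
\newcommand{\hs}{\hat{\sigma}_0}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Estimating the Null and the Proportion of non-Null Effects under Arbitrary Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correlation between test statistics is a main reason for estimating the null distribution in large-scale multiple testing. Yet when the non-null effects are dense and possibly weak, existing guarantees require the correlation to be weak or of a special form.

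We consider $n$ Gaussian $z$-scores whose correlation matrix has smallest eigenvalue bounded away from zero and is otherwise arbitrary. A fixed fraction of the scores may carry arbitrary effects. We show that for \emph{every} such matrix, when it is known, the minimax rate for the null variance is $1/\log n$, as under independence. The realized null means and the proportion of non-null effects can be estimated at the optimal resolution $1/\sqrt{\log n}$. This holds for every such matrix in the two-groups model, and under an identifiability condition for fixed effects. If the matrix is estimated from $m$ replicates, the upper bounds hold with $\min(m,n)$ in place of $n$. The estimators combine Fourier deconvolution with a multiscale choice of principal factors that needs no spectral gap.
\end{abstract}

\section{Introduction}

A large-scale testing problem produces $z$-scores $X_1,\ldots,X_n$, most of which belong to true null hypotheses. Procedures such as that of Benjamini and Hochberg \cite{BH} compare these scores with a null distribution. Efron \cite{Efron04} observed that the theoretical null $N(0,1)$ often fits real data badly, and proposed fitting $N(\mu_0,\sigma_0^2)$ instead. He identified correlation as a main cause \cite{Efron07}. Even if each null score is standard normal, the null scores in a given data set can be shifted and rescaled as a group.

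Jin and Cai \cite{JC} showed that the null parameters and the proportion of non-null effects can be recovered from the empirical characteristic function, even when that proportion does not vanish. For independent scores the theory is now well developed. Cai and Jin \cite{CJ} found the optimal rates for smoothly distributed effects. For a fixed fraction of arbitrary effects, the minimax rates are $1/\log n$ for $\sigma_0^2$ and $1/\sqrt{\log n}$ for $\mu_0$; see Comminges et al.\ \cite{CCNT} and Kotekal and Gao \cite{KG}.

Much less is known under the strong correlation that motivates the empirical null. One line of work allows dense effects and restricts the dependence. Jin and Cai \cite{JC} treat mixing and short-range dependent data, and leave more general dependence open. Chen \cite{Chen} extends the estimator of the proportion to weak dependence. Wang, Yang and Tsybakov \cite{WYT} obtain minimax rates for $\sigma_0$ when only the Frobenius norm of the correlation matrix is controlled, and Kotekal and Gao \cite{KG2} study equicorrelation.

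A second line allows strong dependence and restricts the effects. Fan, Han and Gu \cite{FHG} remove the leading principal factors of a known covariance matrix, assuming sparse effects. Confounder adjustment \cite{WZHO} relies on sparsity or on negative controls. The factor estimator in \cite{DPD} discounts effects that are far from zero. Jeng \cite{Jeng} estimates the proportion under arbitrary covariance when the null is known and the effects are large. For other work on correlated scores see \cite{AS,BJ,HZ,SS}.

We show that strong correlation and dense, weak effects can be handled together, at the rates that are optimal under independence. Let $R$ be any correlation matrix with smallest eigenvalue at least $\kappa>0$.
\begin{itemize}
\item The minimax rate for $\sigma_0^2$ is $1/\log n$ for each such $R$, and for any bound below one on the non-null fraction (Theorem \ref{thm:var}). No correlation structure makes the problem harder or easier in order.
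\item Given the leading factors, each null score has its own mean. These means, and the proportion of non-null effects, can be estimated at the optimal resolution $1/\sqrt{\log n}$ (Theorems \ref{thm:mean} and \ref{thm:prop}). In the two-groups model this holds for every $R$. For fixed effects we assume that the strong factors are not concentrated on a set that the effects could cover. Some such condition is necessary.
\item Under that condition the minimax rate for $\mu_0$ is $[\one^T(R+\frac{n}{\log n}I)^{-1}\one]^{-1/2}$ (Theorem \ref{thm:mu}).
\item A rough estimate of $R$ suffices. In particular, $\sigma_0^2$ is consistently estimable from $t$-statistics whose degrees of freedom grow arbitrarily slowly (Section \ref{sec:unknown}).
\end{itemize}

The obstacle is that a general $R$ has no spectral gap. Suppose we search over the values of $d$ leading factors and deconvolve the remaining noise up to frequency $\tau$. The usual concentration bound for the error is $e^{\tau^2/2}(d\,\mathrm{eig}_{d+1}(R)/n)^{1/2}$. If $\mathrm{eig}_i(R)\asymp n/(i\log n)$, this is small only for $\tau^2=O(\log\log n)$, whatever $d$ is, while the optimal rate needs $\tau^2\asymp\log n$. We instead reveal the remaining noise one spectral band at a time. The amplification of a band depends only on the variance revealed up to that band, whereas its operator norm decays geometrically. A maximal inequality provides a cut in the spectrum at which the decay wins.

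Several ingredients are borrowed. The Fourier statistic is that of \cite{Jin,JC}, and conditioning on principal factors follows \cite{FHG}. Choosing a spectral cut by the pigeonhole principle is familiar from regularity lemmas \cite{Szegedy}. Martingales indexed by scale are used for imaginary exponentials of log-correlated fields \cite{LRV}. The lower bounds match characteristic functions near the origin, as in \cite{CJ,CCNT,KG}. What we add is a choice of cut that makes these tools work for every covariance, and a lower bound construction that applies to each $R$ separately.

Section \ref{sec:null} defines the estimators and gives the results on the null. Section \ref{sec:prop} treats the proportion. The theorems are proved in Section \ref{sec:proofs}, and the lemmas in the Appendix.

\section{Estimating the null distribution}\label{sec:null}

We observe
\begin{equation}\label{model}
X=\mu_0\one+\gamma+\sigma_0\xi,\qquad \xi\sim N(0,R),
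\end{equation}
where $\one=(1,\ldots,1)^T$, and the $j$th null hypothesis is $\gamma_j=0$. Write $\eps_n=\#\{j:\gamma_j\ne0\}/n$. Fix $\kappa\in(0,1)$, $B\ge2$ and $\eps_0\in(0,1)$. Let $\cR_n$ be the set of $n\times n$ correlation matrices with smallest eigenvalue at least $\kappa$, and let
\[
\Lambda_n=\{(\mu_0,\sigma_0,\gamma):\ |\mu_0|\le B,\ 1/B\le\sigma_0\le B,\ \eps_n\le\eps_0\}.
\]
Nothing is assumed about the sizes or positions of the effects. Upper bounds over $\Lambda_n$ also apply to random effects independent of $\xi$, by conditioning. With $R=I$ and Gaussian effects this covers the heteroscedastic model of \cite{JC}. In the \emph{two-groups model}, $\mu_0$ and $\sigma_0$ are as in $\Lambda_n$, and the $\gamma_j$ are i.i.d., independent of $\xi$, with $\Prob(\gamma_j\ne0)\le\eps_0$ and otherwise arbitrary law.

We are given a correlation matrix $\hR$ and a number $M\le n$ such that
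\begin{equation}\label{acc}
\|\hR-R\|_F\le n/M .
\end{equation}
When $R$ is known we take $\hR=R$ and $M=n^\theta$ for any fixed $\theta\in(0,1]$. The estimators also use a tolerance $\eta$ with $(\log M)^{-1/10}\le\eta\le(1-\eps_0)/7$. On a first reading, $\eta$ may be taken to be a small constant.

We write $\|v\|_n^2=n^{-1}\sum_jv_j^2$, and $H_+$ for the positive part of a symmetric matrix $H$. The positive constants $c$ and $C$ may depend on $\kappa,B,\eps_0,\theta$ and on $L$ in Definition \ref{def:spread}. They never depend on $n,M,\eta,R$ or $\gamma$. All statements are for $M$ (or $n$) larger than such a constant.

\subsection{Estimating the null parameters}

We first decide which factors to treat as part of the null. Let
\[
\hA=\big(\hR-\tfrac nM I\big)_+=\sum_i a_iu_iu_i^T,\qquad h=\lfloor(\log M)/20\rfloor,\qquad \lambda_k=ne^{-k},
\]
where $a_1\ge a_2\ge\cdots$ are the eigenvalues and the $u_i$ are orthonormal. The $k$th \emph{band} is $\hA_k=\sum_{\lambda_{k+1}<a_i\le\lambda_k}a_iu_iu_i^T$, $k\ge0$. For an integer $\ell\ge 0$ put
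\[
D_\ell=\sum_{a_i>\lambda_\ell}\Big(1+\log\frac{a_i}{\lambda_\ell}\Big),\qquad
J_\ell=\Big\{j:\ \sum_{k=\ell}^{\ell+r-1}(\hA_k)_{jj}\le\frac{4r}{\eta h}\ \text{ for all }r\ge1\Big\}.
\]
Here $D_\ell$ measures the cost of searching over the factors above $\lambda_\ell$. The set $J_\ell$ contains the coordinates whose variance accumulates slowly below $\lambda_\ell$.

\begin{lemma}\label{lem:cut}
For every $\hR$ there is an $\ell\in\{h+1,\ldots,2h\}$ with $|J_\ell|\ge(1-\eta)n$ and $\lambda_\ell D_\ell\le 6n/h$.
\end{lemma}

Take the smallest such $\ell$, and set $\lambda=\lambda_\ell$, $J=J_\ell$ and $D=6n/(h\lambda)$. Let $d$ be the number of $a_i$ above $\lambda$, and let $P$ be the projection onto $u_1,\ldots,u_d$. Then
\begin{equation}\label{Drange}
d\le D_\ell\le D,\qquad M^{1/25}\le D\le M^{1/10}.
\end{equation}
The vector of \emph{realized null means} is
\[
b^0=\mu_0\one+\sigma_0P\xi .
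\]
The variance left at coordinate $j$ is represented by $\sigma_0^2s_j^2$, where
\[
s_j^2=q_j^2+((I-P)\hA)_{jj},\qquad q_j^2=\max\{1-\hA_{jj},\kappa\}.
\]
Note that $\kappa\le s_j^2\le2$. Our candidates for $b^0$ and $\sigma_0$ form the finite sets
\begin{align*}
\cB&=\Big\{\frac{z_0}{h}\one+\sqrt\lambda\sum_{i=1}^dz_iu_i:\ z\in\mathbb Z^{d+1},\ |z_0|\le2Bh,\ \lambda\sum_{i=1}^d\frac{z_i^2}{a_i}\le4B^2D\Big\},\\
\cS&=\{B^{-1}(1+1/h)^{i/2}:\ i=0,1,\ldots\}\cap[1/B,B].
\end{align*}

Next, define
\begin{gather*}
K(x;u)=\int_{-1}^1(1-|t|)\cos(tx)\,e^{t^2u/2}\,dt,\\
\Omega(b,\sigma,\tau)=\frac1n\sum_{j\in J}K\Big(\frac{\tau(X_j-b_j)}{\sigma};\ \tau^2s_j^2\Big).
\end{gather*}
When $\sigma=\sigma_0$, the statistic $\Omega$ estimates the fraction of scores whose mean, given the factors, is within about $1/\tau$ of $b_j$. When $\sigma$ is too small, some noise is left in every score and $\Omega$ is small for all $b$. We use the two frequencies given by
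\[
T^2=\frac{\eta^2h}{120B^6},\qquad T_1^2=\frac{\kappa\eta^3T^2}{2},
\]
and set
\begin{equation}\label{est}
\hs=\min\Big\{\sigma\in\cS:\ \max_{b\in\cB}\Omega(b,\sigma,T)\ge3\eta\Big\},\qquad
\hat b\in\operatorname*{argmax}_{b\in\cB}\Omega(b,\hs,T_1).
\end{equation}
If the first set is empty, put $\hs=B$.

\subsection{Optimal rates of convergence}

\begin{thm}\label{thm:var}
(a) For every $R\in\cR_n$ and every $\hR$ satisfying (\ref{acc}),
\[
\sup_{\Lambda_n}\Prob\Big\{|\hs^2-\sigma_0^2|>\frac{C}{\eta^4\log M}\Big\}\le CM^{-1/4}.
\]
(b) For every $R\in\cR_n$, with the infimum taken over all estimators that may use $R$,
\[
\inf_{\tilde\sigma^2}\sup_{\Lambda_n}\Prob\Big\{|\tilde\sigma^2-\sigma_0^2|\ge\frac{c}{\log n}\Big\}\ge\frac13 .
\]
\end{thm}

Taking $M=n$ and $\eta=(1-\eps_0)/7$ shows that the minimax rate is $1/\log n$ for each known $R\in\cR_n$.

To estimate the null means we must be able to tell factors from effects. Let $V$ be the span of $\one$ and the eigenvectors of $R$ with eigenvalue larger than $n/M$.

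\begin{definition}\label{def:spread}
$R$ is $(\beta,L)$-spread if every $v\in V$ has at least $\beta n$ coordinates with $|v_j|\ge\|v\|_n/L$.
\end{definition}

We consider two settings. In both, $R\in\cR_n$, (\ref{acc}) holds, and $\eps_0<1/2$.
\begin{description}
\item[Setting I.] The two-groups model holds, $R$ is arbitrary, and $\eta\le(1-2\eps_0)/16$.
\item[Setting II.] The parameters lie in $\Lambda_n$, and $R$ is $(\beta,L)$-spread with $\beta>2\eps_0+11\eta$.
\end{description}
Put $\delta_M=\eta^{-4}(\log M)^{-1/2}$.

\begin{thm}\label{thm:mean}
(a) In Setting I, with probability at least $1-CM^{-1/4}$, we have $|\hat b_j-b^0_j|\le C\delta_M$ for all but $C\eta n$ indices $j$.

(b) In Setting II, with probability at least $1-CM^{-1/4}$, we have $\|\hat b-b^0\|_n\le C\delta_M$.

(c) For every known $R\in\cR_n$ and every estimator $\tilde b$ there is a two-groups model under which, with probability at least $1/3$, we have $|\tilde b_j-b_j^0|\ge c/\sqrt{\log n}$ for at least $n/3$ indices.
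\end{thm}

Unlike $b^0$, the parameter $\mu_0$ can be confounded with a factor. The next result quantifies this. Define
\[
r_n(R)=\Big[\one^T\Big(R+\frac n{\log n}I\Big)^{-1}\one\Big]^{-1/2},\qquad
\omega=r_n^2(R)\Big(R+\frac n{\log n}I\Big)^{-1}\one,\qquad \hat\mu_0=\omega^T\hat b .
\]

\begin{thm}\label{thm:mu}
Let $R\in\cR_n$ be known. In Setting II, for all $x\ge0$,
\[
\Prob\{|\hat\mu_0-\mu_0|>C(\eta^{-4}+x)\,r_n(R)\}\le2e^{-x^2/2}+CM^{-1/4}.
\]
Conversely, for every $R\in\cR_n$, spread or not,
\[
\inf_{\tilde\mu}\sup_{\Lambda_n}\Prob\{|\tilde\mu-\mu_0|\ge c\,r_n(R)\}\ge1/3 .
\]
\end{thm}

So for estimating $\mu_0$, the effects act like extra white noise of variance $n/\log n$. For example, $r_n^2\asymp\varrho+1/\log n$ under equicorrelation $\varrho\ge0$.

The estimated null also calibrates the subsequent tests. Define the adjusted scores $Z_j=(X_j-\hat b_j)/(\hs s_j)$.

\begin{cor}\label{cor:fdp}
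In either setting let $M\to\infty$ and $\eta=(\log M)^{-1/10}$. Then the empirical distribution function of $\{Z_j:\gamma_j=0\}$ converges uniformly to the standard normal distribution function, in probability. Suppose the Benjamini--Hochberg procedure at level $\alpha$, applied to the two-sided $p$-values of the $Z_j$, makes $N$ discoveries. Then at most $\alpha N+o_p(n)$ of them are false.
\end{cor}

\subsection{Examples and discussion}

\noindent{\bf Example I.} \emph{Long-range dependence.} If the largest eigenvalue of $R$ is at most $n^{1-\theta}$, then $V$ is spanned by $\one$ and $R$ is $(1,1)$-spread. This holds for some $\theta>0$ whenever $|R_{ij}|$ decays like any power of $|i-j|$.

\medskip\noindent{\bf Example II.} \emph{Many strong factors.} The spread condition concerns only the space $V$, and not the sizes of the large eigenvalues. If $V$ is spanned by $\one$ and $o(n)$ independent standard Gaussian vectors, then for each $\beta<1$ it holds for some $L=L(\beta)$ with probability tending to one. This follows from the uniform law of large numbers for slabs.

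\medskip\noindent{\bf Example III.} \emph{A localized factor.} Let $\xi$ have correlation $1/2$ within a set $S$ of size $\lfloor\eps_0n\rfloor$, and independent coordinates elsewhere. The indicator vector $\one_S$ satisfies $\one_S^TR^{-1}\one_S\le2$. Hence $\gamma=0$ and $\gamma=\one_S$ cannot be distinguished consistently. For fixed effects, the proportion therefore cannot be estimated without some condition like Definition \ref{def:spread}. Theorem \ref{thm:var} still applies.

\medskip\noindent{\bf Remark.} The results have three limitations. First, (\ref{est}) is a search over as many as $\exp(CM^{1/10})$ candidates, and the constants are not tuned for practical use. The search has polynomial size if the number of eigenvalues of $\hR$ above $n/M$ is bounded. For any known $R$, the choice $M=(\log n)^{10}$ also gives a search of polynomial size, with $\log\log n$ replacing $\log n$ in the rates. Second, the rates are optimal for fixed $\eps_0$, and we do not track the gain when $\eps_0\to0$. Third, we assume the eigenvalue bound $\kappa$. The upper bounds use it only through the weaker requirement that the diagonal of $R-(R-\frac nMI)_+$ be at least $\kappa$.

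\subsection{Extension to estimated correlation}\label{sec:unknown}

We prove Theorems \ref{thm:var}(a), \ref{thm:mean}(a,b) and \ref{thm:prop}(a) in the more general model
\begin{equation}\label{modele}
X=\mu_0\one+\gamma+\sigma_0(\xi+e),\qquad \E\|e\|_n^2\le M^{-1/2},
\end{equation}
where the error $e$ may depend on everything else.

Suppose $\hR$ is the sample correlation matrix of $m$ independent $N(0,\Sigma)$ vectors, independent of $(\gamma,\xi)$, where $\Sigma$ has correlation matrix $R$. Each entry of $\hR$ has mean squared error at most $C/m$. By Markov's inequality, (\ref{acc}) holds with $M=\min(n,m^{1/4})$, except with probability $Cm^{-1/2}$. Conditioning on $\hR$, the upper bounds thus hold with $\log\min(m,n)$ in place of $\log M$. No relation between $m$ and $n$ is needed.

The scores may also be studentized by the same sample. In that case $X_j=\vartheta_j(\mu_0+\gamma_j+\sigma_0\xi_j)$, where $\vartheta_j^{-2}\sim\chi^2_m/m$. Conditionally on the sample, this is (\ref{modele}) with effects $\vartheta_j\gamma_j$ and $e_j=(\vartheta_j-1)(\xi_j+\mu_0/\sigma_0)$. Since $\E(\vartheta_j-1)^2\le C/m$, the condition on $e$ holds except with probability $Cm^{-1/2}$. So the results for fixed effects apply to $t$-statistics.

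Some information about $R$ is indispensable, and under (\ref{acc}) the rate $1/\log M$ is the right one. The case $\hR=I$ used below is essentially the setting of \cite{WYT}; we include the short argument for completeness.

\begin{thm}\label{thm:M}
Let $M\le\sqrt n/2$. For every estimator $\tilde\sigma^2$ there are $R\in\cR_n$ with $\|R-I\|_F\le n/M$ and parameters in $\Lambda_n$ such that $\Prob\{|\tilde\sigma^2-\sigma_0^2|\ge c/\log M\}\ge1/3$.
\end{thm}

\section{Estimating the proportion of non-null effects}\label{sec:prop}

The maximum in (\ref{est}) estimates the fraction of true nulls, so we set
\[
\hat\eps=1-\Omega(\hat b,\hs,T_1).
\]
Arbitrarily small effects cannot be counted. Let $\eps_n(t)=\#\{j:|\gamma_j|>t\}/n$.

\begin{thm}\label{thm:prop}
(a) In either setting, with probability at least $1-CM^{-1/4}$,
\[
\eps_n(C\delta_M)-C\eta\ \le\ \hat\eps\ \le\ \eps_n+5\eta .
\]
The right inequality holds over $\Lambda_n$ for every $R\in\cR_n$, with no spread condition.

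(b) For every $R\in\cR_n$ there are two instances of the two-groups model, both with $(\mu_0,\sigma_0)=(0,1)$, with the following properties. All nonzero effects have size at least $c/\sqrt{\log n}$, the non-null probabilities differ by at least $\eps_0/4$, and the two laws of $X$ are within $C/n$ in total variation.
\end{thm}

Let $R$ be known, and suppose that all nonzero effects have size at least $\Delta_n$. If $\Delta_n\sqrt{\log n}\to\infty$, then letting $\eta\to0$ slowly gives $\hat\eps-\eps_n\to0$ in probability. By (b), this is impossible for $\Delta_n=c/\sqrt{\log n}$, even if the null is known. So the threshold for consistency is the same as under independence. In the two-groups model with any fixed distribution of effects, the choice $\eta=(\log M)^{-1/10}$ is consistent along every sequence of matrices in $\cR_n$.

\section{Proofs of the main results}\label{sec:proofs}

We start with the properties of $K$. Let $\rho(x)=K(x;0)=2(1-\cos x)/x^2$. For $W\sim N(0,v)$, the definition of $K$ gives
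\begin{gather}
\E K(x+W;u)=K(x;u-v),\qquad |\partial_xK(x;u)|\le\tfrac13e^{\max(u,0)/2},\label{K1}\\
\max(0,1-x^2/12)\le\rho(x)\le\min(1,4/x^2),\label{K2}\\
0\le K(x;u)\le\sqrt{2\pi/|u|},\qquad |K(x;u)-\rho(x)|\le|u|/12\qquad(u\le0).\label{K3}
\end{gather}
The nonnegativity in (\ref{K3}) follows from (\ref{K1}) and (\ref{K2}).

The upper bounds are proved under (\ref{modele}) and rest on three lemmas. The first replaces the noise by one whose strong part has the known covariance $\hA$. Let $A=(R-\frac nMI)_+$.

\begin{lemma}\label{lem:couple}
We have $\|\hA^{1/2}-A^{1/2}\|_F^2\le\sqrt2\,nM^{-1/2}$. On an enlarged probability space,
\[
\xi+e=\hA^{1/2}g+\zeta+e',\qquad \E\|e'\|_n^2\le8M^{-1/2},
\]
where $g\sim N(0,I)$, $\zeta$ and $\gamma$ are independent. The vector $\zeta$ is centered Gaussian, $\mathrm{Var}(\zeta_j)=q_j^2$, and its covariance matrix has operator norm at most $n/(\kappa M)$.
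\end{lemma}

Put $b^*=\mu_0\one+\sigma_0P\hA^{1/2}g$ and $\xi'=(I-P)\hA^{1/2}g+\zeta$. Then
\begin{equation}\label{decomp}
X=b^*+\gamma+\sigma_0(\xi'+e'),\qquad \mathrm{Var}(\xi'_j)=s_j^2,
\end{equation}
and $\xi'$ is independent of $(b^*,\gamma)$. Moreover $b^0-b^*=\sigma_0P(\zeta+e'-e)$, and $\E\|P\zeta\|_n^2\le d/(\kappa M)$. Hence $\E\|b^0-b^*\|_n^2\le CM^{-1/2}$.

\begin{lemma}\label{lem:net}
We have $2|\cB||\cS|\le e^{6B^2D}$. The event $\|Pg\|^2\le4D$ has probability at least $1-e^{-D/2}$, and on it:
\begin{itemize}
\item[(i)] for every $x\in[-1,1]$ there is $b\in\cB$ with $\|b-b^*-x\one\|_n\le4/\sqrt h$;
\item[(ii)] for every $b\in\cB$ there is $\tilde v\in V$ with $\|b-b^*-\tilde v\|_n\le CM^{-1/5}$.
\end{itemize}
\end{lemma}

The third lemma is the heart of the argument. Deconvolution amplifies individual terms by a power of $M$, yet the tail bound is strong enough for a union bound over $\cB$.

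\begin{lemma}\label{lem:conc}
Let $y\in\mathbb R^n$, $0<\tau\le T$ and $\tau\le\tau'\le B^2\tau$. Then $F=n^{-1}\sum_{j\in J}K(y_j+\tau'\xi_j';\tau^2s_j^2)$ satisfies
\[
\Prob\{|F-\E F|>\eta\}\le2e^{-10B^2D}.
\]
\end{lemma}

We now combine the lemmas. For $\sigma\in\cS$ with $\sigma\le\sigma_0$, define
\[
\bar\Omega(b,\sigma,\tau)=\frac1n\sum_{j\in J}K\Big(\frac{\tau(\gamma_j+b_j^*-b_j)}\sigma;\ -\tau^2s_j^2\Big(\frac{\sigma_0^2}{\sigma^2}-1\Big)\Big).
\]
Let $\Omega'$ be the statistic $\Omega$ computed with $e'$ deleted from (\ref{decomp}). By (\ref{K1}), $\bar\Omega$ is the conditional mean of $\Omega'$ given $(b^*,\gamma)$. Apply Lemma \ref{lem:conc} conditionally, with $\tau'=\tau\sigma_0/\sigma$. By a union bound, except with probability $2e^{-4B^2D}$ we have $|\Omega'-\bar\Omega|\le\eta$ for all $b\in\cB$, all such $\sigma$, and $\tau\in\{T,T_1\}$.

By (\ref{K1}) we also have $|\Omega-\Omega'|\le B^2Te^{T^2}\|e'\|_n$. Since $T\le\eta\sqrt h$ and $e^{T^2}\le M^{1/20}$, this is at most $\eta$ when $\|e'\|_n\le M^{-1/8}$. By Markov's inequality and (\ref{Drange}), there is therefore an event $\cE$ of probability at least $1-CM^{-1/4}$ on which the conclusions of Lemma \ref{lem:net} hold, $\|e'\|_n$ and $\|b^0-b^*\|_n$ are at most $M^{-1/8}$, and
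\begin{equation}\label{unif}
|\Omega(b,\sigma,\tau)-\bar\Omega(b,\sigma,\tau)|\le2\eta\qquad(b\in\cB,\ \sigma\in\cS,\ \sigma\le\sigma_0,\ \tau\in\{T,T_1\}).
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{thm:var}(a).} We work on $\cE$ and use only that $\eps_n+7\eta\le1$. Let $\sigma$ be the largest point of $\cS$ not exceeding $\sigma_0$, so that $\sigma_0^2/\sigma^2-1\le1/h$. Take $b\in\cB$ with $\|b-b^*\|_n\le4/\sqrt h$. All terms of $\bar\Omega$ are nonnegative, and $J$ contains at least $(1-\eps_n-\eta)n$ true nulls. By (\ref{K2}) and (\ref{K3}),
\[
\bar\Omega(b,\sigma,T)\ge1-\eps_n-\eta-\frac{(16B^2+2)T^2}{12h}\ge1-\eps_n-2\eta .
\]
By (\ref{unif}), $\Omega(b,\sigma,T)\ge1-\eps_n-4\eta\ge3\eta$. Hence $\hs\le\sigma\le\sigma_0$.

Now (\ref{unif}) applies to $\hs$, and gives $\bar\Omega(b',\hs,T)\ge\eta$ for some $b'\in\cB$. Some term of this average is at least $\eta$. By (\ref{K3}) and $s_j^2\ge\kappa$,
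\begin{equation}\label{varbd}
0\le\frac{\sigma_0^2}{\hs^2}-1\le\frac{2\pi}{\kappa\eta^2T^2}\le\frac C{\eta^4\log M}.
\end{equation}
Since $\hs\le B$, the claim follows. \qed

\medskip\noindent{\bf Proof of Theorems \ref{thm:mean}(a,b) and \ref{thm:prop}(a).} In Setting I, Hoeffding's inequality gives $\eps_n\le1/2+\eta$, and hence $\eps_n+7\eta\le1$, except with probability $e^{-2n\eta^2}$. So in all cases we may work on $\cE$ and assume (\ref{varbd}). Define
\[
\Psi_\sigma(v)=\frac1n\sum_{j=1}^n\rho\Big(\frac{T_1(\gamma_j-v_j)}\sigma\Big),\qquad \Psi=\Psi_{\hs},\qquad\hat v=\hat b-b^* .
\]
By (\ref{varbd}), the second argument of each term of $\bar\Omega(b,\hs,T_1)$ lies in $[-2\pi\eta,0]$. Using (\ref{unif}), (\ref{K3}) and $|J|\ge(1-\eta)n$, we get
\[
|\Omega(b,\hs,T_1)-\Psi(b-b^*)|\le4\eta\qquad(b\in\cB).
\]
By (\ref{K1}), moving $v$ by $4/\sqrt h$ in $\|\cdot\|_n$ changes $\Psi(v)$ by at most $4BT_1/(3\sqrt h)\le\eta$. Lemma \ref{lem:net}(i) and the definition of $\hat b$ therefore give
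\begin{equation}\label{basic}
\Psi(\hat v)+4\eta\ \ge\ 1-\hat\eps\ \ge\ \Psi(x\one)-5\eta\qquad(|x|\le1).
\end{equation}
Since $\Psi(0)\ge1-\eps_n$, this proves $\hat\eps\le\eps_n+5\eta$.

Let $\delta=2B/(T_1\sqrt\eta)$. Then $\delta\asymp\eta^{-3}(\log M)^{-1/2}$, and $\delta\le1$ by the lower bound on $\eta$. By (\ref{K2}), $\rho(T_1y/\sigma)\le\eta$ whenever $|y|>\delta$ and $\sigma\in\cS$. So the left half of (\ref{basic}) yields
\begin{equation}\label{count}
\#\{j:|\gamma_j-\hat v_j|>\delta\}\le(\hat\eps+5\eta)n\le(\eps_n+10\eta)n .
\end{equation}

\emph{Setting II.} By (\ref{count}), at most $(2\eps_0+10\eta)n$ coordinates of $\hat v$ exceed $\delta$ in absolute value. Take $\tilde v\in V$ as in Lemma \ref{lem:net}(ii). It differs from $\hat v$ by more than $\delta$ in at most $CM^{-2/5}\delta^{-2}n\le\eta n$ coordinates. So fewer than $\beta n$ coordinates have $|\tilde v_j|>2\delta$, and the spread condition gives $\|\tilde v\|_n\le2L\delta$. Hence $\|\hat v\|_n\le C\delta$, and Theorem \ref{thm:mean}(b) follows from $\|b^0-b^*\|_n\le M^{-1/8}$. Also $|\hat v_j|\le C\delta/\sqrt\eta$ for all but $\eta n$ indices. With (\ref{count}) this gives $\eps_n(C\delta_M)\le\hat\eps+6\eta$.

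\emph{Setting I.} Let $f_\sigma(x)=\E\rho(T_1(\gamma_1-x)/\sigma)$, and let $x_\sigma$ maximize $f_\sigma$ over $[-\delta,\delta]$. Condition on $b^*$, which is independent of $\gamma$. By Hoeffding's inequality, except with probability $2e^{6B^2D-2n\eta^2}\le M^{-1/4}$,
\[
\Big|\Psi_\sigma(v)-\frac1n\sum_jf_\sigma(v_j)\Big|\le\eta\qquad\text{for all }\sigma\in\cS\text{ and }v\in(\cB-b^*)\cup\{x_\sigma\one\}.
\]
Write $f=f_{\hs}$ and $f^*=f(x_{\hs})$. Combining the last display with (\ref{basic}) gives
\[
\frac1n\sum_jf(\hat v_j)\ge f^*-11\eta .
\]
Now $f^*\ge f(0)\ge1-\eps_0$. We have $f(x)\le f^*$ for $|x|\le\delta$, and $f(x)\le\eps_0+\eta$ for $|x|>\delta$. Therefore
\[
\frac1n\#\{j:|\hat v_j|>\delta\}\le\frac{11\eta}{1-2\eps_0-\eta}\le C\eta .
\]
The vectors $b^0$ and $b^*$ differ by more than $\delta$ in at most $\eta n$ coordinates, which proves Theorem \ref{thm:mean}(a). Together with (\ref{count}), the last display also gives $\eps_n(2\delta)\le\hat\eps+C\eta$. \qed

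\medskip\noindent{\bf Proof of the upper bound in Theorem \ref{thm:mu}.} Write $r_n=r_n(R)$. The weights satisfy
\begin{equation}\label{weights}
\omega^T\one=1,\qquad \omega^TR\omega+\frac n{\log n}\|\omega\|^2=r_n^2 .
\end{equation}
Thus $\hat\mu_0-\mu_0=\omega^T(\hat b-b^0)+\sigma_0\omega^TP\xi$. The first term is at most $r_n\sqrt{\log n}\,\|\hat b-b^0\|_n$ in absolute value, so it is controlled by Theorem \ref{thm:mean}(b). Since $P$ commutes with $R$, the second term is centered Gaussian with variance at most $B^2r_n^2$. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor:fdp}.} For a true null, (\ref{decomp}) gives
\[
Z_j=\frac{\sigma_0}{\hs}\cdot\frac{\xi_j'}{s_j}+\frac{\sigma_0e_j'-\hat v_j}{\hs s_j}.
\]
We have shown that, with probability tending to one, $\sigma_0/\hs=1+o(1)$ and the last term is $o(1)$ for all but $o(n)$ indices. The variables $\xi_j'/s_j$ are standard normal and independent of $\gamma$. Their covariance matrix has operator norm at most $(\lambda+n/(\kappa M))/\kappa=o(n)$. By the Gaussian Poincar\'e inequality, the average over the true nulls of any fixed Lipschitz function of these variables converges in probability to its mean. This gives weak convergence in probability, which is uniform because the limit is continuous.

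The Benjamini--Hochberg procedure rejects the $p$-values that are at most $\alpha N/n$. By uniform convergence, at most $n\cdot\alpha N/n+o_p(n)$ null $p$-values are that small. \qed

\medskip
We turn to the lower bounds. They use the next lemma, which says that sparse effects can imitate any mean vector of size $c/\sqrt{\log n}$.

\begin{lemma}\label{lem:hide}
Fix $\eps\in(0,1)$ and $s>0$. Put $T_*=\sqrt{20\log n}/s$, $p=\eps/2$ and $w=\eps/(4T_*)$. There is a measurable family of probability measures $G_x$, $x\in\mathbb R$, with the following properties. Let $\gamma^v$ have independent coordinates with laws $G_{v_j}$, and let $W\sim N(0,I_n)$ be independent of it.
\begin{itemize}
\item[(i)] For every $v\in\mathbb R^n$, the laws of $\gamma^v+sW$ and $v+\gamma^0+sW$ are within $C/n$ in total variation.
\item[(ii)] If $|x|\le w$, then $G_x\{0\}=1-p$, and $G_x$ has no other mass in $(-1/T_*,1/T_*)$.
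\item[(iii)] If $\|v\|_n^2\le\eps w^2/4$, then $\gamma^v$ has at most $\eps n$ nonzero coordinates, except with probability $e^{-n\eps^2/8}$.
\end{itemize}
\end{lemma}

Unless stated otherwise we take $\eps=\eps_0$ and $s=\sqrt\kappa$, so that $w\asymp1/\sqrt{\log n}$. For $R\in\cR_n$ we can write $\xi=sW+\xi''$, with $\xi''\sim N(0,R-\kappa I)$ independent of $W$. Hence, for every $v$,
\begin{equation}\label{hide}
(\gamma^v+\xi,\ \xi'')\quad\text{and}\quad(v+\gamma^0+\xi,\ \xi'')\quad\text{are within $C/n$ in total variation.}
\end{equation}
We use Le Cam's method in the following form. Suppose two priors each give mass at least $0.98$ to the parameter set, induce laws of $X$ within $0.1$ in total variation, and fix values of a parameter that differ by $2t$. Then every estimator errs by at least $t$, with probability at least $1/3$, somewhere in the parameter set.

\medskip\noindent{\bf Proof of Theorem \ref{thm:var}(b).} Let $\mu_0=0$ and $\Delta=\eps w^2/400$. Let $v\sim N(0,\Delta R)$ be independent of $\xi$. Under the first prior, $\sigma_0^2=1$ and $\gamma=\gamma^v$, drawn conditionally on $v$. Under the second, $\sigma_0^2=1+\Delta$ and $\gamma=\gamma^0$, so that $X$ has the law of $v+\gamma^0+\xi$. By (\ref{hide}) the two laws of $X$ are within $C/n$. By Markov's inequality, $\|v\|_n^2\le\eps w^2/4$ with probability at least $0.99$. So by Lemma \ref{lem:hide}(iii), both priors give mass at least $0.98$ to $\Lambda_n$. \qed

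\medskip\noindent{\bf Proof of the lower bound in Theorem \ref{thm:mu}.} For a small constant $c$, write
\[
c\,r_n\one=v'+v,\qquad v'=\frac c{r_n}R\omega,\qquad v=\frac c{r_n}\cdot\frac n{\log n}\,\omega .
\]
By (\ref{weights}), $v'^TR^{-1}v'\le c^2$ and $\|v\|_n^2\le c^2/\log n$. Also $r_n^2\le\one^T(R+\frac n{\log n}I)\one/n^2\le2$, so $c\,r_n\le B$. Take $\sigma_0=1$, and compare $(\mu_0,\gamma)=(0,\gamma^v)$ with $(c\,r_n,\gamma^0)$. Under the second prior, $X=v'+v+\gamma^0+\xi$. Deleting $v'$ changes its law by at most $c/2$ in total variation, by Pinsker's inequality. Now apply (\ref{hide}) and Lemma \ref{lem:hide}(iii). \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:mean}(c).} Take $\sigma_0=1$, and compare the two-groups models $(\mu_0,\gamma)=(0,\gamma^{w\one})$ and $(w,\gamma^0)$. Suppose that under both, with probability more than $2/3$, fewer than $n/3$ indices have $|\tilde b_j-b^0_j|\ge w/3$. We have $b^0=\mu_0\one+P\xi''+sPW$ and $\E\|PW\|_n^2=d/n\le n^{-9/10}$. So with probability tending to one, fewer than $n/6$ coordinates of $sPW$ exceed $w/6$ in absolute value. The median of the coordinates of $\tilde b-P\xi''$ then identifies $\mu_0\in\{0,w\}$ with probability at least $2/3-o(1)$ under both models. This contradicts (\ref{hide}). \qed

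\medskip\noindent{\bf Proof of Theorem \ref{thm:prop}(b).} Let the $v_j$ be i.i.d., equal to $w$ with probability $p$ and to $0$ otherwise. Compare the effects $\gamma^v$ and $v+\gamma^0$. Both have i.i.d.\ coordinates. By Lemma \ref{lem:hide}(ii) and $w\le1/(4T_*)$, all their nonzero coordinates have size at least $w$. The non-null probabilities are $p$ and $2p-p^2\le\eps_0$, which differ by at least $\eps_0/4$. Now apply (\ref{hide}). \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm:M}.} Split the coordinates into $k=\lceil2M^2\rceil$ blocks of size at most $2n/k$. For $j$ in block $i$ let $X_j=Y_i+\sqrt{(1+\kappa)/2}\,W_j$, where $W\sim N(0,I_n)$ is independent of $Y$. Let $s^2=(1-\kappa)/2$. The proof of Theorem \ref{thm:var}(b), in dimension $k$ with independent noise and $\eps=\eps_0/2$, gives $\Delta\asymp1/\log k$ and two priors on $\gamma'\in\mathbb R^k$. Under them, the laws $Y\sim N(\gamma',s^2I)$ and $Y\sim N(\gamma',(s^2+\Delta)I)$ are within $C/k$ after mixing.

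The resulting vector $X$ follows (\ref{model}) with $\sigma_0^2=1$ and $\sigma_0^2=1+\Delta$, respectively. With prior probability at least $0.98$ it has at most $(2n/k)\eps k=\eps_0n$ nonzero effects. In both cases its correlation matrix has smallest eigenvalue at least $(1+\kappa)/(2+2\Delta)\ge\kappa$, and $\|R-I\|_F^2\le2n^2/k\le n^2/M^2$. Le Cam's method completes the proof. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:cut}}

Fix $j$, and call $\ell$ bad if $j\notin J_\ell$. Each bad $\ell$ starts an interval $[\ell,\ell+r)$ with
\[
r<\frac{\eta h}4\sum_{k=\ell}^{\ell+r-1}(\hA_k)_{jj}.
\]
Take such an interval for the smallest bad $\ell$, then one for the smallest bad $\ell$ not yet covered, and so on. These intervals are disjoint and cover all bad $\ell$. Since $\sum_k(\hA_k)_{jj}=\hA_{jj}\le1$, their total length is at most $\eta h/4$. Summing over $j$ gives $\sum_\ell(n-|J_\ell|)\le\eta hn/4$. So at most $h/4$ values of $\ell$ have $|J_\ell|<(1-\eta)n$.

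Next, the function $(1+x)e^{-x}$ decreases on $[0,\infty)$. For each $i$, the positive values of $\log(a_i/\lambda_\ell)$ are spaced by one. Hence
\[
\sum_\ell\lambda_\ell D_\ell\le\sum_ia_i\sum_{r\ge0}(1+r)e^{-r}\le3n .
\]
So at most $h/2$ values of $\ell$ have $\lambda_\ell D_\ell>6n/h$. At least one of the $h$ values in $\{h+1,\ldots,2h\}$ meets both requirements. \qed

\subsection{Proof of Lemma \ref{lem:couple}}

The map $H\mapsto H_+$ is the Frobenius projection onto a convex cone, so $\|\hA-A\|_F\le n/M$. Both $R$ and $\hR$ have trace $n$, so $A$ and $\hA$ have rank at most $M$. The trace norm therefore satisfies
\[
\|\hA-A\|_1\le\sqrt{2M}\cdot n/M=\sqrt2\,nM^{-1/2}.
\]
The Powers--St{\o}rmer inequality \cite{PS} states that $\|\hA^{1/2}-A^{1/2}\|_F^2\le\|\hA-A\|_1$ for positive semidefinite matrices. This gives the first claim.

The matrix $Q=R-A$ satisfies $\kappa I\preceq Q\preceq(n/M)I$ and $Q_{jj}=1-A_{jj}$. Realize $\xi=A^{1/2}g+\zeta^0$, with $g\sim N(0,I)$ and $\zeta^0\sim N(0,Q)$ independent of each other and of $\gamma$. Set $\zeta_j=q_j\zeta^0_j/\sqrt{Q_{jj}}$. Since $q_j^2/Q_{jj}\le1/\kappa$, the vector $\zeta$ has the stated properties. Since $Q_{jj}\ge\kappa$,
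\[
\E\|\zeta-\zeta^0\|^2=\sum_j\big(q_j-\sqrt{Q_{jj}}\big)^2\le\sum_j|q_j^2-Q_{jj}|\le\sum_j|\hA_{jj}-A_{jj}|\le\|\hA-A\|_1 .
\]
Finally, $e'=e+(A^{1/2}-\hA^{1/2})g+(\zeta^0-\zeta)$, and the last two terms are independent and centered. So $\E\|e'\|_n^2\le2(1+2\sqrt2)M^{-1/2}\le8M^{-1/2}$. \qed

\subsection{Proof of Lemma \ref{lem:net}}

For $0<t\le1$ we have $\sum_{z\in\mathbb Z}e^{-tz^2}\le1+\sqrt{\pi/t}\le3/\sqrt t$. The number of admissible $(z_1,\ldots,z_d)$ is therefore at most
\[
e^{4B^2D}\prod_{i\le d}\sum_{z\in\mathbb Z}e^{-\lambda z^2/a_i}\le e^{4B^2D}\prod_{i\le d}3\sqrt{a_i/\lambda}\le e^{4B^2D+2D_\ell}.
\]
There are at most $Ch$ choices each of $z_0$ and of $\sigma$. The bound on $2|\cB||\cS|$ now follows from (\ref{Drange}). Also
\[
\Prob\{\|Pg\|^2>4D\}\le e^{-D}\,\E e^{\|Pg\|^2/4}=e^{-D}2^{d/2}\le e^{-D/2}.
\]

For (i), let $g_i=u_i^Tg$, so that $b^*=\mu_0\one+\sigma_0\sum_{i\le d}\sqrt{a_i}\,g_iu_i$. Obtain $z_0$ and $z_i$ by rounding $h(\mu_0+x)$ and $\sigma_0g_i\sqrt{a_i/\lambda}$ toward zero. Then $|z_0|\le2Bh$ and $\lambda\sum z_i^2/a_i\le B^2\|Pg\|^2\le4B^2D$, so the resulting $b$ lies in $\cB$. The rounding error in $\|\cdot\|_n$ is at most $1/h+\sqrt{\lambda d/n}\le1/h+\sqrt{6/h}\le4/\sqrt h$.

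For (ii), each $b-b^*$ has the form $t\one+\hA^{1/2}y$ with $\|y\|\le4B\sqrt D$. Put $\tilde v=t\one+A^{1/2}y$, which lies in $V$. By Lemma \ref{lem:couple}, $\|b-b^*-\tilde v\|_n^2\le\sqrt2M^{-1/2}\|y\|^2\le CM^{-2/5}$. \qed

\subsection{Proof of Lemma \ref{lem:conc}}

We use Gaussian concentration \cite[Theorem 5.5]{BLM}. If $f$ is an $L_0$-Lipschitz function of a standard Gaussian vector, then $\E e^{t(f-\E f)}\le e^{t^2L_0^2/2}$ for all real $t$.

Only finitely many bands are nonzero. So in distribution
\[
\xi'=\sum_{r=1}^{r_0}\xi^{(r)}+\zeta,\qquad \xi^{(r)}=\hA_{\ell+r-1}^{1/2}\,g^{(r)},
\]
with independent standard Gaussian vectors $g^{(r)}$. Let $F_r=\E(F\mid g^{(1)},\ldots,g^{(r)})$ and $w_{jr}=\sum_{k=\ell}^{\ell+r-1}(\hA_k)_{jj}$. By (\ref{K1}),
\[
F_r=\frac1n\sum_{j\in J}K\Big(y_j+\tau'\sum_{i\le r}\xi_j^{(i)};\ u_{jr}\Big),\qquad u_{jr}=\tau^2s_j^2-\tau'^2(s_j^2-w_{jr}).
\]
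Since $\tau'\ge\tau$ and $j\in J$,
\[
u_{jr}\le\tau^2w_{jr}\le\frac{4rT^2}{\eta h}\le\frac r2 .
\]
The operator norm of $\hA_{\ell+r-1}$ is at most $\lambda e^{1-r}$. By (\ref{K1}), $F_r$ is therefore a Lipschitz function of $g^{(r)}$, whatever the earlier vectors are, with squared constant at most
\[
\frac{\tau'^2}{9n}\cdot e^{r/2}\cdot\lambda e^{1-r}.
\]
The sum of these bounds over $r\ge1$ is less than $\tau'^2\lambda/(2n)$.

The last martingale increment is $F-F_{r_0}$. Write $\zeta$ as a linear image of a standard Gaussian vector. Since $\tau^2s_j^2\le h$ and $\lambda\ge ne^{-2h}$, the squared Lipschitz constant of $F$ in that vector is at most
\[
\frac{\tau'^2}{9n}\cdot e^h\cdot\frac n{\kappa M}\le\frac{\tau'^2\lambda}n\cdot\frac{e^{3h}}{9\kappa M}\le\frac{\tau'^2\lambda}{2n}.
\]
Apply Gaussian concentration conditionally to each increment. This gives $\E e^{t(F-\E F)}\le e^{t^2v/2}$ with
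\[
v=\frac{\tau'^2\lambda}n\le\frac{6B^4T^2}{hD}=\frac{\eta^2}{20B^2D}.
\]
The claim is now Chernoff's bound. \qed

\subsection{Proof of Lemma \ref{lem:hide}}

For a finite signed measure $\nu$ write $\hat\nu(t)=\int e^{ity}\nu(dy)$, and let $\delta_y$ be the unit mass at $y$. Put $y_r=(2r+1)\pi/(2T_*)$ and
\[
\Gamma=\frac{4T_*}{\pi^2}\sum_{r\ge0}\frac{(-1)^r}{(2r+1)^2}(\delta_{y_r}-\delta_{-y_r}).
\]
The Fourier series of the triangular wave shows that $\hat\Gamma(t)=it$ for $|t|\le T_*$. Also $|\Gamma|(\mathbb R)=T_*$. This is the measure in Boas's interpolation formula \cite{Boas}. Define
\[
H=\int_{-w}^w\delta_y*|\Gamma|\,dy,\qquad \nu_x=\int_0^x\delta_y*\Gamma\,dy .
\]
Then $H$ has total mass $2wT_*=p$, and $\hat\nu_x(t)=e^{itx}-1$ for $|t|\le T_*$. For $|x|\le w$ set
\[
G_x=(1-p)(\delta_0+\nu_x)+\delta_x*H,
\]
and for $|x|>w$ set $G_x=\delta_x*G_0$.

If $|x|\le w$, the interval between $0$ and $x$ lies in $[x-w,x+w]$. Hence $|\nu_x|\le\delta_x*H$, and $G_x$ is a probability measure. Apart from its atom $(1-p)\delta_0$, it is supported within $2w\le1/(2T_*)$ of the points $\pm y_r$. Since $y_0-1/(2T_*)>1/T_*$, this proves (ii).

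Under the assumption of (iii), at most $\eps n/4$ coordinates have $|v_j|>w$. Each other coordinate of $\gamma^v$ is nonzero with probability $\eps/2$. Hoeffding's inequality gives (iii).

For (i), we may rescale so that $s=1$ and $T_*^2=20\log n$. By construction, $m_x=G_x-\delta_x*G_0$ has $\hat m_x=0$ on $[-T_*,T_*]$. Let $\chi$ be the trapezoidal function equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $[-1,1]$. Define $\psi$ by $\hat\psi(t)=(1-\chi(t/T_*))e^{-t^2/2}$. If $\phi$ is the standard normal density, then $m_x*\phi=m_x*\psi$, so $\|m_x*\phi\|_{L^1}\le2\|\psi\|_{L^1}$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\|\psi\|_{L^1}^2\le\pi\int(1+y^2)\psi(y)^2dy=\frac12\int\big(|\hat\psi|^2+|\hat\psi'|^2\big)\le C\int_{T_*/2}^\infty(1+t^2)e^{-t^2}dt\le Ce^{-T_*^2/5}.
\]
So each coordinate contributes at most $Cn^{-2}$ to the total variation distance. Summing over the coordinates gives (i). \qed

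\begin{thebibliography}{99}
\bibitem{AS} Azriel, D. and Schwartzman, A. (2015). The empirical distribution of a large number of correlated normal variables. \emph{J. Amer. Statist. Assoc.} {\bf 110}, 1217--1228.
\bibitem{BJ} Bai, J. and Jeng, X. J. (2025). Enhancing signal proportion estimation through leveraging arbitrary covariance structures. arXiv:2507.11922.
\bibitem{BH} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. B} {\bf 57}, 289--300.
\bibitem{Boas} Boas, R. P. (1954). \emph{Entire Functions}. Academic Press.
\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\bibitem{CJ} Cai, T. T. and Jin, J. (2010). Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. \emph{Ann. Statist.} {\bf 38}, 100--145.
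\bibitem{Chen} Chen, X. (2014). Consistent estimation of the proportion of false nulls and FDR for adaptive multiple testing Normal means under weak dependence. arXiv:1410.4275.
\bibitem{CCNT} Comminges, L., Collier, O., Ndaoud, M. and Tsybakov, A. B. (2021). Adaptive robust estimation in sparse vector model. \emph{Ann. Statist.} {\bf 49}, 1347--1377.
\bibitem{DPD} Density power factor adjustment for adaptive false discovery rate control under factor dependence (2026). arXiv:2612.16043.
\bibitem{Efron04} Efron, B. (2004). Large-scale simultaneous hypothesis testing: the choice of a null hypothesis. \emph{J. Amer. Statist. Assoc.} {\bf 99}, 96--104.
\bibitem{Efron07} Efron, B. (2007). Correlation and large-scale simultaneous significance testing. \emph{J. Amer. Statist. Assoc.} {\bf 102}, 93--103.
\bibitem{FHG} Fan, J., Han, X. and Gu, W. (2012). Estimating false discovery proportion under arbitrary covariance dependence. \emph{J. Amer. Statist. Assoc.} {\bf 107}, 1019--1035.
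\bibitem{HZ} Han, Q. and Zhang, C.-H. (2026). Empirical Bayes for correlated Gaussian sequence model. arXiv:2607.03596.
\bibitem{Jeng} Jeng, X. J. (2021). Estimating the proportion of signal variables under arbitrary covariance dependence. arXiv:2102.09053.
\bibitem{Jin} Jin, J. (2008). Proportion of non-zero normal means: universal oracle equivalences and uniformly consistent estimators. \emph{J. Roy. Statist. Soc. B} {\bf 70}, 461--493.
\bibitem{JC} Jin, J. and Cai, T. T. (2007). Estimating the null and the proportion of nonnull effects in large-scale multiple comparisons. \emph{J. Amer. Statist. Assoc.} {\bf 102}, 495--506.
\bibitem{KG2} Kotekal, S. and Gao, C. (2023). Sparsity meets correlation in Gaussian sequence model. arXiv:2312.09356.
\bibitem{KG} Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.
\bibitem{LRV} Lacoin, H., Rhodes, R. and Vargas, V. (2023). A probabilistic approach of ultraviolet renormalization in the boundary Sine-Gordon model. \emph{Probab. Theory Related Fields} {\bf 185}, 1--40.
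\bibitem{PS} Powers, R. T. and St{\o}rmer, E. (1970). Free states of the canonical anticommutation relations. \emph{Comm. Math. Phys.} {\bf 16}, 1--33.
\bibitem{SS} Sun, L. and Stephens, M. (2018). Solving the empirical Bayes normal means problem with correlated noise. arXiv:1812.07488.
\bibitem{Szegedy} Szegedy, B. (2011). Limits of kernel operators and the spectral regularity lemma. \emph{European J. Combin.} {\bf 32}, 1156--1167.
\bibitem{WZHO} Wang, J., Zhao, Q., Hastie, T. and Owen, A. B. (2017). Confounder adjustment in multiple hypothesis testing. \emph{Ann. Statist.} {\bf 45}, 1863--1894.
\bibitem{WYT} Wang, Y., Yang, P. and Tsybakov, A. B. (2024). Minimax estimation of functionals in sparse vector model with correlated observations. arXiv:2407.14778.
\end{thebibliography}

\end{document}
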